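# Windings of the stable Kolmogorov process: uniform exact asymptotics and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Profeta and Simon proved a law of large numbers for the windings of the planar process formed by a stable Lévy process and its integral. They also estimated the tail of each half-winding time up to constants. We find an asymptotic equivalent of the probability of exactly $n$ half-turns at time $t\to\infty$, uniformly over all $n$. We then extend their law of large numbers and their persistence exponent to every Lévy process attracted to a two-sided strictly stable law. The extension of the exponent was conjectured by Berger, Béthencourt and Tardif.

## 1. Introduction

Let $L$ be a strictly $\alpha$-stable Lévy process, $0<\alpha\le2$, with positivity parameter $\rho\in(0,1)$. Put $X_t=X_0+\int_0^tL_r\,dr$, and let $\mathbb P_z$ be the law of $Z=(X,L)$ started at $z=(x,y)\ne0$. Replacing $Z$ by $-Z$ if necessary, we assume
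$$z\in\mathcal P=\{x<0\}\cup\{x=0,\ y<0\}.$$
Let $T_0=0$, let $T_1<T_2<\cdots$ be the positive zeros of $X$, and set
$$N_t=\min\{n:T_n>t\}.$$
During the $n$-th half-turn $(T_{n-1},T_n)$, the sign of $X$ is $\epsilon_n=(-1)^n$. The winding angle $\omega(t)$ of $Z$ satisfies $|\omega(t)+\pi N_t|\le2\pi$. Write $\rho_+=\rho$, $\rho_-=1-\rho$, and
$$\gamma_\pm=\frac{\alpha\rho_\mp}{1+\alpha},\qquad \theta_\pm=\frac{\rho_\mp}{1+\alpha\rho_\pm},\qquad \theta=\min(\theta_-,\theta_+),\qquad \kappa=\frac{\pi\alpha}2\sum_\pm\cot(\pi\gamma_\pm).$$
Note that $\theta_\pm<\min(1,1/\alpha)$.

### Previous results

Profeta and Simon proved in [PS1] that $\mathbb P_z(T_1>t)\asymp t^{-\theta_-}$. Theorems A and B of [PS2] state that
$$\frac{\omega(t)}{\log t}\to-\frac\pi\kappa\quad\text{a.s.},\qquad \mathbb P_z(T_n>t)\asymp t^{-\theta}(\log t)^{d-1}\quad\text{for fixed }n\ge2.\tag{1.1}$$
Here $d=\lceil n/2\rceil$, $n$ or $\lfloor n/2\rfloor$ according as $\rho<1/2$, $\rho=1/2$ or $\rho>1/2$. To my knowledge these are the best results for $\alpha<2$. Even the convergence of $t^{\theta_-}\mathbb P_z(T_1>t)$ appears not to have been proved.

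More is known for $\alpha=2$, where the law of $(T_n,L_{T_n})$ is explicit [McK, La]. Exact tails for fixed $n$ are in [GJW, Pr]. The power law for $\mathbb E\,w^{N_t}$, which encodes the fluctuations of $N_t$, was derived in the physics papers [Bu, DGL].

Universality of the persistence exponent is known for Lévy processes with exponential moments [AD2], and for random walks with finite variance or certain one-sided heavy tails [DDG, DW, Vy]. For Lévy processes in a stable domain of attraction, it is stated as an open conjecture in [BBT, §1.2].

### New results

With $\beta_\pm=\theta_\pm+1/\alpha$, define probability densities and their Laplace transforms by
$$f_\pm(x)=\frac{\beta_\pm\sin(\pi\alpha\theta_\pm)\,e^{x/\alpha}}{2\pi\,(\cosh(\beta_\pm x)+\cos(\pi\alpha\theta_\pm))},\qquad m_\pm(p)=\int e^{px}f_\pm(x)\,dx=\frac{\sin(\pi\gamma_\pm(1+\alpha p))}{\sin(\pi(1-\gamma_\pm)(1+\alpha p))}.$$
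The transform is finite for $-2/\alpha-\theta_\pm<p<\theta_\pm$. Put
$$g_n=f_{\epsilon_1}*\cdots*f_{\epsilon_n},\qquad \Lambda=\tfrac12\log(m_-m_+),\qquad p_c=-1/\alpha.$$
The function $\Lambda$ is strictly convex and symmetric about $p_c$. Its derivative maps $[p_c,\theta)$ onto $[0,\infty)$, and $\Lambda'(0)=\kappa$. Finally, let
$$h_z(p)=\mathbb E_z|L_{T_1}|^{\alpha p}/m_-(p).$$
This equals $|y|^{\alpha p}$ when $x=0$. We will see that it extends to a positive continuous function on $[p_c,\theta]$.

**Theorem 1.** There are continuous functions $C_\pm:[p_c,\theta]\to(0,\infty)$ such that, for every $z\in\mathcal P$, as $t\to\infty$ and **uniformly over all $n\ge2$**,
$$\mathbb P_z(N_t=n)\sim h_z(p)\,C_{\epsilon_n}(p)\,\frac{\log t}{n+\log t}\;g_n(\log t),\qquad\text{where }\Lambda'(p)=\frac{\log t}n.\tag{1.2}$$
This also holds for $n=1$ if $\rho\le1/2$. For every $\rho$, there are $c(z),\delta>0$ such that
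$$\mathbb P_z(N_t=1)=\mathbb P_z(T_1>t)=c(z)\,t^{-\theta_-}\big(1+O(t^{-\delta})\big).$$

For $p<\theta$, formula (5.10) expresses $C_\pm(p)$ through an invariant measure. I do not claim a closed form for it.

**Corollary 2.** Let $z\in\mathcal P$ and $u=\log t\to\infty$.

(a) *Exact tails.* Put $a=(\theta+1/\alpha)\sin(\pi\alpha\theta)/\pi$. Put $m_*=m_\epsilon(\theta)$ if $\theta_\epsilon>\theta$ for some sign $\epsilon$, and $m_*=1$ otherwise. There are $K_\pm>0$ such that, for each $n\ge2$,
$$\mathbb P_z(T_n>t)\sim K_{\epsilon_n}h_z(\theta)\,\frac{a^dm_*^{\,n-d}}{(d-1)!}\,t^{-\theta}(\log t)^{d-1}.$$

(b) *Fluctuations.* Put
$$\sigma^2=\frac{\Lambda''(0)}{\kappa^3}=\frac{\pi^2\alpha^2}{2\kappa^3}\sum_\pm\frac{1-2\gamma_\pm}{\sin^2(\pi\gamma_\pm)}.$$
On a suitable probability space, $N_t=u/\kappa+\sigma\mathcal B_u+O(u^{1/4}\log u)$ a.s., where $\mathcal B$ is a standard Brownian motion. Uniformly for $n=u/\kappa+O(\sqrt u)$,
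$$\mathbb P_z(N_t=n)\sim\frac{2\rho_{\epsilon_n}}{\sqrt{2\pi\sigma^2u}}\exp\Big(-\frac{(n-u/\kappa)^2}{2\sigma^2u}\Big).$$

(c) *Large deviations.* $N_t/u$ satisfies the large deviation principle on $[0,\infty)$ with speed $u$ and rate function $I(x)=\sup_{p_c\le p<\theta}(p-x\Lambda(p))$.

(d) *Generating function.* Put $w_c=1/(\alpha\sqrt{\theta_-\theta_+})$. If $0<w\le w_c$, and $p\in[p_c,\theta)$ solves $\Lambda(p)=-\log w$, then $t^p\,\mathbb E_zw^{N_t}$ has a finite positive limit. If $w>w_c$, then $\mathbb E_zw^{N_t}=\infty$ for large $t$.

The second theorem removes the assumption of self-similarity.

**Theorem 3.** Let $Y$ be a Lévy process such that, for some $b(t)>0$, $Y_t/b(t)$ converges in law to $L_1-L_0$ as $t\to\infty$. Let $X_t=X_0+\int_0^tY_r\,dr$.

(i) From any starting point, there is a.s. a time $t_0$ after which $(X,Y)$ avoids the origin. Its winding angle over $[t_0,t]$ is a.s. asymptotic to $-(\pi/\kappa)\log t$.

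(ii) If $X_0<0$ and $Y_0=0$, then $\mathbb P(X<0\text{ on }[0,t])=t^{-\theta_-+o(1)}$.

### Methods

Section 3 uses the logarithmic time change familiar from Yaglom limits in cones [BPW], together with a standard spectral gap argument. See [BGNW] for spectral results on related kinetic processes. The times $T_n$ form a perpetuity sequence, and exponential tilting was used in [BDZ] for first passage times of contractive perpetuities with $n\asymp\log t$. The two extreme ranges of $n$ need different tools, Lemmas 5 and 6. The latter adapts the cyclic shift proof of the ballot theorem [Ta].

## 2. Preliminaries

Put $V_0=1$, $V_n=|L_{T_n}|^\alpha$ for $n\ge1$, and $S_n=\log V_n$. We use the following results and their versions for $-Z$.

* **(F1)** $\mathbb P_z(T_1>t)\asymp t^{-\theta_-}$ for $z\in\mathcal P$ [PS1, Theorem A].
* **(F2)** $\mathbb E_{(0,\pm1)}V_1^p=m_\pm(p)$, so $S_1$ has density $f_\pm$ under $\mathbb P_{(0,\pm1)}$ [PS1, Theorem B].
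* **(F3)** For $z\in\mathcal P$, $\mathbb E_zV_1^p<\infty$ if $-2/\alpha-\theta_-<p<\theta_-$, and $T_n\to\infty$ a.s. [PS2, Lemmas 1 and 3].

Since $T_1$ is predictable, $L$ is a.s. continuous at $T_1$. By (F3), $L_{T_1}>0$ a.s.

Let $(A_\pm,B_\pm)$ have the law of $(V_1,T_1)$ under $\mathbb P_{(0,\pm1)}$. By scaling and the strong Markov property, the pairs
$$(A_n,B_n)=\Big(\frac{V_n}{V_{n-1}},\frac{T_n-T_{n-1}}{V_{n-1}}\Big)$$
are independent. For $n\ge2$ they have the law of $(A_{\epsilon_n},B_{\epsilon_n})$. In particular, $g_n$ is the density of $S_n$ under $\mathbb P_{(0,-1)}$.

Let $g_n^s$ be the probability density proportional to $e^{sx}g_n(x)$. For $s$ in a compact subset of $(-2/\alpha-\theta,\theta)$, its convolution factors have uniformly bounded densities and uniform exponential moments. The classical local limit theorem [Pe, Ch. VII] gives, uniformly in such $s$ and in $x$,
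$$\sqrt{2\pi n\Lambda''(s)}\;g_n^s(x)=\exp\Big(-\frac{(x-n\Lambda'(s))^2}{2n\Lambda''(s)}\Big)+o(1),\qquad g_n^s\le Cn^{-1/2}.\tag{2.1}$$

Throughout, $u=\log t$. The positive constants $c,C$ may change from line to line.

## 3. The first half-turn

**Proposition 4.** There are a function $H:\mathcal P\to(0,\infty)$ with $H(0,-1)=1$ and constants $c_1,c_2,\delta>0$ such that, for $z\in\mathcal P$:

(a) $\mathbb P_z(T_1>t)=c_1H(z)t^{-\theta_-}(1+O(t^{-\delta}))$;

(b) $\mathbb P_z(V_1>t)\sim H(z)\,\mathbb P(A_->t)$;

(c) if $\theta_-<\theta_+$, then $\mathbb P_z(N_t=2)\sim c_2H(z)t^{-\theta_-}$.

Since $m_-(p)\to\infty$ as $p\uparrow\theta_-$, part (b) gives $h_z(p)\to H(z)$. With (F3), this proves the asserted extension of $h_z$.

*Proof.* **Step 1: a semigroup.** Realize all starting points together as $Z^z_t=(x+yt,y)+Z^0_t$. Let $D_c(x,y)=(c^{1+1/\alpha}x,c^{1/\alpha}y)$. For $z\in\overline{\mathcal P}=\{x\le0\}$ and $t=e^s-1>0$, put
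$$\Gamma^z=\{X^z<0\text{ on }(0,t]\},\qquad Q_sf(z)=\mathbb E\big[f(D_{e^{-s}}Z_t^z);\Gamma^z\big].$$
Scaling and the Markov property give $Q_sQ_{s'}=Q_{s+s'}$. Write $Q=Q_1$.

Fix $\theta_-<q<\min(1,1/\alpha)$. Put $\|z\|=|x|^{q\alpha/(1+\alpha)}+|y|^{q\alpha}$ and $W=1+\|\cdot\|$. The function $\|\cdot\|$ is subadditive and $\|D_cz\|=c^q\|z\|$, so
$$Q_sW(z)\le1+e^{-qs}\big(\|z\|+|yt|^{q\alpha/(1+\alpha)}+Ct^q\big).\tag{3.1}$$
Hence $Q_sW\le CW$ for $s\le1$, and $\limsup_{z\to\infty}Q_sW/W\le e^{-qs}$.

**Step 2: continuity and support.** If $z'\to z$ in $\overline{\mathcal P}$, then $1_{\Gamma^{z'}}\to1_{\Gamma^z}$ a.s. To see this, consider the two cases.

* Off $\Gamma^z$, the path $X^z$ a.s. takes a positive value before time $t$, and this survives small perturbations. For $z\in\mathcal P$ the reason is that $T_1\ne t$ and $L_{T_1}>0$. For $x=0<y$ it is clear, and for $z=0$ it follows from Blumenthal's law.
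* On $\Gamma^z$, negativity survives small perturbations. When $x=0$, use that the velocity is initially negative.

The argument also allows the driving path to vary in the Skorokhod topology.

The characteristic function of $Z^0_t$ at $(\lambda,\mu)$ has modulus $\exp(-c\int_0^t|\lambda r+\mu|^\alpha dr)$, which is integrable. So the law of $Z_t^0$ restricted to $\Gamma^z$ has a density. Translation is continuous in $L^1(W\,dz)$. Together with the previous paragraph, this shows that $z\mapsto Q_s(z,\cdot)$ is continuous in $W$-weighted total variation.

The process $L$ has unbounded variation or arbitrarily small jumps of both signs. By Simon's criterion [AD1, Proposition 1.1], it therefore stays in any uniform neighbourhood of any linear path issued from $L_0$ with positive probability. By independence of increments, the same holds for continuous paths. Any $z\in\mathcal P$ can be joined to any point of $\{x<0\}$ by a curve $(\varphi,\varphi')$ with $\varphi$ smooth and negative on $(0,t]$. Thus $Q_s(z,\cdot)$ has full support in $\overline{\mathcal P}$ for $z\in\mathcal P$. It vanishes for $z\notin\mathcal P$.

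**Step 3: a spectral gap.** Let $Q$ act on the continuous functions $f$ on $\overline{\mathcal P}$ with $f/W\to0$ at infinity, normed by $\sup|f|/W$. For a compactly supported cutoff $\chi$, the operator $\chi Q$ is compact by Step 2 and the Arzelà–Ascoli theorem. By (3.1), the essential spectral radius of $Q$ is therefore at most $e^{-q}$.

Since $Q_s1(z)=\mathbb P_z(T_1>e^s-1)$, (F1) shows that the spectral radius $r$ is at least $e^{-\theta_-}>e^{-q}$. The Krein–Rutman theorem provides a nonzero function $H\ge0$ and a nonzero finite positive measure $\varpi$ with $QH=rH$ and $\varpi Q=r\varpi$. By Step 2, $H>0$ on $\mathcal P$ and $\varpi$ has full support. Normalize so that $H(0,-1)=\varpi(H)=1$.

Suppose $Qf=\lambda f$ with $|\lambda|=r$ and $f\ne0$. Then $Q|f|\ge r|f|$, and integration against $\varpi$ forces equality. By full support, $f$ has constant argument, so $\lambda=r$ and $\varpi(f)\neq0$. Applying this to $f-\varpi(f)H$ shows that $f=\varpi(f)H$. There is no Jordan block, since $(Q-r)f=H$ would give $\varpi(H)=0$.

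Thus $r^{-n}Q^n\to H\otimes\varpi$ geometrically in operator norm, and (F1) gives $r=e^{-\theta_-}$. By simplicity, $Q_sH$ is a multiple of $H$. The factor is positive, multiplicative and locally bounded in $s$, so it equals $e^{-\theta_-s}$. Since $Q$ maps bounded Borel functions into our space, we obtain
$$e^{\theta_-s}Q_sf(z)=H(z)\varpi(f)+O(e^{-\delta s})\quad(f\text{ bounded Borel}),\qquad Q_sW\le C_0e^{-\theta_-s}W.\tag{3.2}$$
Taking $f=1$ proves (a).

**Step 4: the joint tail.** Let $\chi\geq 0$ be smooth, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$. The generator of $L$ applied to $\chi(v^{-1/\alpha}\,\cdot)$ is bounded by $C/v$. For $t\ge1$ and $v>|2y|^\alpha$, Dynkin's formula and (F1) give
$$\mathbb P_z(T_1\le t,\,V_1>v)\le Cv^{-1}\mathbb E_z[T_1\wedge t]\le Ct^{1-\theta_-}/v.$$
The final bound is trivial for smaller $v$. Taking $t=v$ gives $\mathbb P_z(V_1>v)\le Cv^{-\theta_-}$.

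Let $\psi(\tau,v)$ be bounded and Borel, with $|\psi(\tau,v)|\le Cv^\beta$ for $\tau\le1/2$ and some $\beta>\theta_-$. Consider
$$J_t(z)=t^{\theta_-}\,\mathbb E_z\,\psi\big((T_1+1)/t,\,V_1/t\big).$$
Fix $\eta<1/2$ and put $e^s=\eta t$. The contribution of $\{T_1+1>\eta t\}$ is exactly $t^{\theta_-}Q_sf(z)$, where $f(w)=\mathbb E_w\psi(\eta(1+T_1),\eta V_1)$. It converges to $\eta^{-\theta_-}H(z)\varpi(f)$. For large $t$, the remaining contribution is at most
$$C\int_0^1v^{\beta-1}\min\big(v^{-\theta_-},\eta^{1-\theta_-}/v\big)\,dv,$$
which tends to $0$ with $\eta$. Hence $J_t(z)$ converges to $H(z)\lim J_t(0,-1)$.

The choice $\psi=1_{v>1}$ proves (b). The choice $\psi=1_{\tau\le1}\mathbb P(\tau+vB_+>1)$ proves (c) with some $c_2\ge0$. To get $c_2>0$, take $K$ large in
$$\mathbb P_z(N_t=2)\ge\big(\mathbb P_z(V_1>t/K)-\mathbb P_z(T_1>t)\big)\,\mathbb P(B_+>K).\qquad\square$$

## 4. Few half-turns

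Call a sign $\epsilon$ *heavy* if $\theta_\epsilon=\theta$, and call an index $j$ heavy if $\epsilon_j$ is. Let $\xi$ have the density $f_\epsilon$ of a heavy sign. Then $f_\epsilon(x)\sim ae^{-\theta x}$, and $F(x):=\mathbb P(\xi>x)\sim(a/\theta)e^{-\theta x}$.

**Lemma 5.** Let $S=\xi_1+\cdots+\xi_j$, where $j\ge0$, the variables $\xi,\xi_1,\dots,\xi_j$ are independent, and each $\xi_i$ has density $f_+$ or $f_-$. For $w>2K\ge0$,
$$\mathbb P(S>w-K)\le Ce^{\theta K}\,\frac jw\,\mathbb P(S+\xi>w).\tag{4.1}$$
If $\Phi$ is bounded and Borel, with $\Phi(x)\sim cF(x)$ as $x\to\infty$, then
$$\mathbb E\,\Phi(w-S)\sim c\,\mathbb P(S+\xi>w)\qquad\text{as }w/(j+1)\to\infty.\tag{4.2}$$

*Proof.* We may assume $j\ge1$. The formulas for $f_\pm$ give $f_\pm(y+x)\le Ce^{-\theta x}f_\pm(y)$ for $x,y\ge0$. Put $v=w-K$ and let $0\le x\le v/(3j)$. Shifting $\xi_i$ by $x$ in the $i$-th term, we get
$$\begin{aligned}\mathbb P(S>v)&=\sum_i\mathbb E\Big[\frac{(\xi_i-x)^+}{\sum_l(\xi_l-x)^+};\,S>v\Big]\\&\le Ce^{-\theta x}\sum_i\mathbb E\Big[\frac{\xi_i^+}{\xi_i^++\sum_{l\ne i}(\xi_l-x)^+};\,S>v-x\Big].\end{aligned}$$
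On $\{S>v-x\}$ we have $\sum_l\xi_l^+\ge2jx$. Each denominator in the last sum is therefore at least $\frac12\sum_l\xi_l^+$, and
$$\mathbb P(S>v)\le2Ce^{-\theta x}\,\mathbb P(S>v-x).$$
Insert this in $\mathbb P(S+\xi>w)\ge\int_0^{v/(3j)}f_\epsilon(K+x)\,\mathbb P(S>v-x)\,dx$ to obtain (4.1).

For each $\eta>0$ there is $K$ such that $|\Phi-cF|\le\eta F+C1_{(-\infty,K)}$. So (4.1) implies (4.2). $\square$

In the rest of this section, $u/n\to\infty$ and $n$ has fixed parity. We assume $n\ge i_0$, where $i_0\in\{1,2\}$ is the first heavy index. Let $l\in\{n-1,n\}$ be the last heavy index not exceeding $n$, and put $G_j(w)=\int_w^\infty g_j$.

The density $f_{\epsilon_l}*\cdots*f_{\epsilon_n}$ has one or two factors. By dominated convergence it is asymptotic to $\theta m_*^{n-l}F$. Also $\mathbb P_z(S_{i_0}>x)\sim h_z(\theta)G_{i_0}(x)$, and $G_{i_0}/F$ has a positive limit. This is Proposition 4(b) if $i_0=1$, and dominated convergence if $i_0=2$. Thus (4.2) gives
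$$g_n(u)\sim\theta m_*^{n-l}G_l(u),\qquad \mathbb P_z(S_l>u)\sim h_z(\theta)G_l(u).\tag{4.3}$$

Next we show that, for $l\ge2$ and fixed $\eta>0$,
$$\mathbb P_z(T_{l-1}>\eta t)+\mathbb P_z(V_{l-1}>\eta t)=o(G_l(u)).\tag{4.4}$$
The tails of $A_j$ and $B_j$ are bounded by a constant times that of $A_{\epsilon_j}$. Replacing the first and last factors in the products gives
$$\mathbb P_z(V_j>e^w)+\mathbb P_z(V_{j-1}B_j>e^w)\le CG_j(w).$$
Choose $K$ with $\sum_{i\ge1}e^{-iK}\le\eta$. Since $T_{l-1}=\sum_{j<l}V_{j-1}B_j$, the left side of (4.4) is at most $C\sum_{i=1}^{l-1}G_{l-i}(u-iK)$.

For $2\le j\le l$ and $w\ge u/2$, the ratio $G_{j-1}(w-K)/G_j(w)$ is at most $1/\mathbb P(\log A_{\epsilon_j}>K)$. If $j$ is heavy, it is at most $C_Kn/u$ by (4.1). At least half of the indices $l,\dots,l-i+1$ are heavy. Hence
$$G_{l-i}(u-iK)\le\big(C_K\sqrt{n/u}\big)^iG_l(u),$$
which proves (4.4).

Put $\Phi(x)=\mathbb P_{(0,\epsilon_l)}(N_{e^x}=n-l+1)$. Proposition 4, applied to $Z$ or $-Z$, gives $\Phi\sim c_3F$, where $c_3>0$ depends on $n$ only through its parity. For $l\ge2$, the conditional probability of $\{N_t=n\}$ at time $T_{l-1}<t$ is $\Phi(\log(t-T_{l-1})-S_{l-1})$. On $\{T_{l-1}\le\eta t,\ V_{l-1}\le\eta t\}$, its ratio to $F(u-S_{l-1})$ tends to $c_3$ uniformly as $\eta\to0$.

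By (4.3) and (4.4), it follows that $\mathbb P_z(N_t=n)\sim c_3\mathbb P_z(S_l>u)$. For $l=1$ this is Proposition 4 itself. We conclude that
$$\frac{\mathbb P_z(N_t=n)}{g_n(u)}\to h_z(\theta)\,C_{\epsilon_n}(\theta),\qquad C_{\epsilon_n}(\theta):=\frac{c_3}{\theta m_*^{n-l}}.\tag{4.5}$$

## 5. Many half-turns

We now work along a sequence with $t\to\infty$, with $\epsilon=\epsilon_n$ fixed, and with $u/n\to\Lambda'(p)$ for some $p\in[p_c,\theta)$. When $p=p_c$, the growth of $n$ is unrestricted. Define $s_t$ by $\Lambda'(s_t)=u/n$, so that $s_t\to p$.

Write $n=n_0+2k+1$ with $n_0\in\{1,2\}$, and group the half-turns after $T_{n_0}$ in pairs. This produces i.i.d. blocks $(\mathsf A_j,\mathsf B_j)$ distributed as $(A_\epsilon A_{-\epsilon},\,B_\epsilon+A_\epsilon B_{-\epsilon})$, where the pairs of opposite signs are independent. Put
$$\Sigma_k=\sum_{j\le k}\log\mathsf A_j,\qquad U_k=\sum_{j\le k}e^{\Sigma_{j-1}}\mathsf B_j,\qquad R_k=U_ke^{-\Sigma_k}=\frac{R_{k-1}+\mathsf B_k}{\mathsf A_k}.$$
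We have $\mathbb E\mathsf A^s=M(s):=e^{2\Lambda(s)}$, and $\mathbb E\mathsf B^s<\infty$ for $0\le s<\theta$. Let $\mathbb P^s$ be the law obtained by weighting each block by $\mathsf A^s/M(s)$. Under $\mathbb P^s$, the density of $\Sigma_k$ is $g^s_{2k}$. When applying dominated convergence as $s\to p$, we bound $\mathsf A^s$ by $\mathsf A^{p-\delta}+\mathsf A^{p+\delta}$ with $\delta$ small.

### 5.1. A ballot identity and local bounds

**Lemma 6.** Let $\displaystyle\Delta_k=\log\frac{R_{k-1}+\mathsf B_k}{R_{k-1}+e^{-\Sigma_k}\mathsf B_k}$. Then $\mathbb E^s[\Delta_k\mid\Sigma_k]=\Sigma_k/k$.

*Proof.* The variable $\Delta_k$ lies between $0$ and $\Sigma_k$. Computing $U_k$ with the blocks in the order $k,1,\dots,k-1$ gives $U_k'=\mathsf B_k+\mathsf A_kU_{k-1}$, and
$$\Delta_k=\log\mathsf A_k+\log U_k-\log U_k'.$$
The sum of $\Delta_k$ over the $k$ cyclic rotations of the blocks therefore telescopes to $\Sigma_k$. Rotations preserve both $\Sigma_k$ and the law of the blocks. $\square$

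**Lemma 7.** Write $p^-=\max(-p,0)$. For small enough $\eta>0$ and each $q\in(0,p^-+\eta]$, the following bounds hold uniformly for $v\in\mathbb R$, large $k$, and $s$ near $p$:
$$\mathbb E^s\big[R_k^{-q};\,|\Sigma_k-v|\le1\big]\le C(1+|v|)\,k^{-3/2},\tag{5.1}$$
$$\mathbb E^s\big[R_k^{p+\eta};\,|\Sigma_k-v|\le1\big]\le Ck^{-1/2}\qquad\text{if }p\ge0.\tag{5.2}$$

*Proof.* **Step 1.** Choose $\delta\in(0,q]$ with $p+\delta<\theta$, and put $\psi(r)=(1+r)^{-\delta}$. Since $M$ is strictly increasing on $[p_c,\theta)$, we have $\mathbb E^p\mathsf A^\delta>1$. Choose $\zeta>0$ and $\lambda>1$ with $\mathbb E^p[\mathsf A^\delta e^{-\zeta|\log\mathsf A|}]>\lambda$. By Fatou's lemma there is $r_0$ such that
$$\mathbb E^s\big[\psi((r+\mathsf B)/\mathsf A)\,e^{-\zeta|\log\mathsf A|}\big]\ge\lambda\psi(r)\qquad(r>r_0,\ s\text{ near }p).$$
Set
$$a_k=\mathbb E^s\big[\psi(R_k)e^{-\zeta|\Sigma_k-v|}\big],\qquad b_k=\mathbb E^s\big[e^{-\zeta|\Sigma_k-v|};R_k\le r_0\big].$$
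Then $a_{k+1}\ge\lambda(a_k-b_k)$. As $a_k\le1$, iteration gives $a_k\le\sum_{i\ge0}\lambda^{-i}b_{k+i}$.

Write $\Delta_k=-\log(1-w+we^{-\Sigma_k})$ with $w=\mathsf B_k/(R_{k-1}+\mathsf B_k)$. It has the sign of $\Sigma_k$, and $|\Delta_k|\ge w(1-e^{-|\Sigma_k|})$. Lemma 6 therefore gives
$$\mathbb P^s(R_{k-1}\le r_0,\ \mathsf B_k\ge1\mid\Sigma_k)\le(1+r_0)(1+|\Sigma_k|)/k.$$
By independence of the last block and (2.1),
$$b_{k-1}\,\mathbb E^s\big[e^{-\zeta|\log\mathsf A|};\mathsf B\ge1\big]\le\frac Ck\,\mathbb E^s\big[(1+|\Sigma_k|)e^{-\zeta|\Sigma_k-v|}\big]\le C(1+|v|)k^{-3/2}.$$
Hence $a_k\le C(1+|v|)k^{-3/2}$.

**Step 2.** A half-turn started at unit speed requires the velocity to change by at least $1$. The moment of order $\alpha/2$ of the stable supremum thus gives $\mathbb P(\mathsf B\le x)\le Cx^{1/2}$. Also $M(-2/\alpha)=1$ by symmetry. So, for $x<1$,
$$\mathbb P(U_J\le x)\le\sum_{j<J}\mathbb P(e^{\Sigma_j}\le x^{4/5})+\mathbb P(\mathsf B\le x^{1/5})^J\le Jx^{8/(5\alpha)}+C^Jx^{J/10}.$$
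Fix $J$ so large that $\mathbb E\,U_J^{-3/(2\alpha)}<\infty$. If $(\Sigma',U')$ is the copy of $(\Sigma_J,U_J)$ built from the last $J$ blocks, then
$$R_k^{-q}=e^{q\Sigma'}(R_{k-J}+U')^{-q}\le e^{q\Sigma'}\max\big(1,(U')^{-q}\big)\,\psi(R_{k-J}).$$
By Step 1, the left side of (5.1) is at most
$$C(1+|v|)k^{-3/2}\;\mathbb E\big[e^{(s+q)\Sigma_J}(1+|\Sigma_J|)\max(1,U_J^{-q})\big].$$
Apply Hölder's inequality with exponent $3/(2\alpha q)$ on the last factor. The expectation is bounded for $s$ near $p$ provided that $(p+q)/(1-2\alpha q/3)\in[p_c,\theta)$. This holds for all $q\le p^-+\eta$ when $\eta$ is small, which proves (5.1).

**Step 3.** Let $p\ge0$ and $\beta=p+\eta<\theta<1$. Then
$$R_k^\beta\le\sum_{j\le k}\big(\mathsf B_j/(\mathsf A_j\cdots\mathsf A_k)\big)^\beta.$$
The contribution of the $j$-th term to (5.2) equals
$$\mathbb E^s[(\mathsf B/\mathsf A)^\beta]\,\big(M(s-\beta)/M(s)\big)^{k-j}$$
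times the probability of $\{|\Sigma_k-v|\le1\}$ under a product law. Under that law, the blocks before $j$ have tilt $s$ and those after $j$ have tilt $s-\beta$. One of these groups has at least $(k-1)/2$ blocks, so the probability is at most $Ck^{-1/2}$.

For small $\eta$, the first factor is bounded by Hölder's inequality, and $M(-\eta)/M(p)<1$. Summing over $j$ gives (5.2). $\square$

### 5.2. A local limit for the pair $(\Sigma_k,R_k)$

From now on $s=s_t$. Put $c_t=(k/u)\sqrt{4\pi k\Lambda''(p)}$, and define measures on $\mathbb R\times[0,\infty)$ by
$$\pi_t^i(\varphi)=c_t\,\mathbb E^s\varphi(u-\Sigma_{k-i},R_{k-i}).$$
By (5.1), uniformly in $y\in\mathbb R$ and $0\le i\le k/2$,
$$\int r^{-q}\,1_{|x-y|\le1}\,\pi^i_t(dx,dr)\le C_q(1+|y|/u).\tag{5.3}$$

**Lemma 8.** The measures $\pi_t^0$ converge vaguely to $dx\otimes\nu$. Here $\nu=\nu_{p,\epsilon}$ is the unique Radon measure on $[0,\infty)$ that is invariant for the chain $(R_j)$ under $\mathbb P^p$, is finite if $p>p_c$, and satisfies
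$$\int\mathbb E^p\log(1+\mathsf B/r)\,\nu(dr)=1.\tag{5.4}$$

*Proof.* By (5.3), every subsequence has a further subsequence along which $\pi_t^0$ and $\pi_t^1$ converge vaguely. We identify the limits. Let $\varphi$ be continuous with compact support, and put $\varphi_y(x,r)=\varphi(x-y,r)$.

*Product form.* Fix $J\ge2$, $i\in\{0,1\}$ and $y_0\in\mathbb R$. Deleting the first $J-i$ blocks decreases $R_{k-i}$ by $U_{J-i}e^{-\Sigma_{k-i}}$. This is at most $CU_{J-i}/t$ when $u-\Sigma_{k-i}$ is bounded. Condition on the deleted blocks. Uniform continuity of $\varphi$, (5.3) and dominated convergence give
$$\pi_t^i(\varphi_{y_0})=\int g^s_{2(J-i)}(y-y_0)\,\pi_t^J(\varphi_y)\,dy+o(1).$$
Since $|\pi_t^J(\varphi_y)|\le C(1+|y|/u)$ with $C$ independent of $J$,
$$\limsup_t\big|\pi_t^0(\varphi)-\pi_t^1(\varphi_{y_0})\big|\le C\,\big\|g^p_{2J}-g^p_{2J-2}(\cdot-y_0)\big\|_{L^1}.$$
The right side tends to $0$ as $J\to\infty$, by (2.1) and Scheffé's lemma. So the two limits coincide and are translation invariant in $x$. Write them as $dx\otimes\nu$. By (5.3), $\nu(\{0\})=0$. If $p>p_c$, then $k/u$ is bounded, so $\nu$ is finite by (2.1).

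*Invariance.* Conditioning on the last block gives
$$\pi_t^0(\varphi)=\mathbb E^s\int\varphi\big(x-\log\mathsf A,(r+\mathsf B)/\mathsf A\big)\,\pi_t^1(dx,dr).$$
By (5.3), the inner integral is bounded by $C\mathsf A^q(1+|\log\mathsf A|)$, with $q$ as small as we wish. Dominated convergence shows that $\nu$ is invariant.

*Normalization.* Let $\chi\ge0$ be continuous with compact support and integral $1$. By Lemma 6 and (2.1),
$$c_t\,\mathbb E^s[\Delta_k\,\chi(u-\Sigma_k)]=\frac{c_t}k\,\mathbb E^s[\Sigma_k\,\chi(u-\Sigma_k)]\to1.$$
The left side equals
$$\mathbb E^s\int\chi(x-\log\mathsf A)\,\log\frac{r+\mathsf B}{r+e^{x-u}\mathsf B/\mathsf A}\;\pi_t^1(dx,dr).$$
On the support of the first factor, the logarithm tends to $\log(1+\mathsf B/r)$ locally uniformly in $r>0$. For large $t$ it lies between $0$ and $C(\mathsf B/r)^q$, for any fixed small $q$.

By (5.3) with exponents $q/2$ and $3q/2$, the region $r\notin[1/K,K]$ contributes negligibly to the inner integral as $K\to\infty$. The whole inner integral is at most $C\mathsf B^q(1+|\log\mathsf A|)$. For small $q$, Hölder's inequality justifies dominated convergence, and (5.4) follows.

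*Uniqueness.* If $p>p_c$, two copies of the chain driven by the same blocks differ by $|r-r'|e^{-\Sigma_j}\to0$. So a finite invariant measure is unique up to a factor.

If $p=p_c$, we use the theorem of Babillot, Bougerol and Élie [BBE]; see also [Br]. It states that a random affine recursion $r\mapsto A'r+B'$ with $A'>0$ has a unique invariant Radon measure up to a factor, provided that:

* $\log A'$ is centred and nondegenerate;
* $|\log A'|+\log^+|B'|$ has a moment of some order greater than $2$;
* no point is almost surely fixed.

Take $(A',B')=(1/\mathsf A,\mathsf B/\mathsf A)$ under $\mathbb P^{p_c}$. The first condition holds because $\Lambda'(p_c)=0$, and the second by Hölder's inequality. The third holds because $\mathsf B=r(\mathsf A-1)$ is impossible: $\mathsf B$ is positive, while $\mathsf A-1$ takes both signs. $\square$

### 5.3. The probability of $\{N_t=n\}$

With $B_\epsilon$ independent of the blocks, put
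$$\Psi_k(w)=\mathbb P(U_k\le e^w<U_k+e^{\Sigma_k}B_\epsilon),\qquad \phi_s(x,r)=e^{sx}\,\mathbb P(r\le e^x<r+B_\epsilon).$$
The change of measure gives
$$c_tM(s)^{-k}t^s\,\Psi_k(u-y)=e^{sy}\int\phi_s(x-y,r)\,\pi_t^0(dx,dr).\tag{5.5}$$
For $q>0$ we have $\phi_s\le e^{(s+q)x}r^{-q}$. For $0<q<\theta$ we also have $\phi_s\le Ce^{(s-q)x}(1+r^q)$. Therefore, for $s$ near $p$,
$$\phi_s(x,r)\le Ce^{-c|x|}\times\begin{cases}r^{-|p|-\eta}+r^{-|p|/2},&p<0,\\ r^{-\eta}+r^{p+\eta},&p\ge0.\end{cases}\tag{5.6}$$

Sum over unit intervals in $x$, using (5.3), and (5.2) when $p\ge0$. The integral in (5.5) is then at most $C(1+|y|)$. The region $|x-y|>K$ contributes at most $Ce^{-cK}(1+|y|)$ to it.

Moreover, $\phi_p$ vanishes for $r>e^x$. It is continuous off countably many curves $e^x-r=\text{const}$, and these are null for $dx\otimes\nu$. By Lemma 8, if $y=y_t$ converges, the integral in (5.5) tends to
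$$D=\iint\phi_p\,dx\,d\nu=\int\mathbb E\Big[\int_r^{r+B_\epsilon}v^{p-1}dv\Big]\,\nu(dr)\in(0,\infty).\tag{5.7}$$

The Markov property at $T_{n_0}$ gives
$$\mathbb P_z(N_t=n)=\mathbb E_z[\Psi_k(u-y_t);\,T_{n_0}<t],\qquad y_t=S_{n_0}-\log(1-T_{n_0}/t)\to S_{n_0}.$$
If $p<0$, the right side of (5.5) at $y_t$ is at most $CV_{n_0}^s(1+|S_{n_0}|)$. Dominated convergence then applies by (F3).

If $p\ge0$, the same bound holds on $\{T_{n_0}\le t/2\}$. The complementary event has probability at most $t^{-\theta+o(1)}$. It is negligible, because $k=O(u)$ and $M(p)\ge1$ give $c_tM(s)^{-k}t^s\le t^{p+o(1)}$.

In both cases,
$$\mathbb P_z(N_t=n)\sim D\,\mathbb E_z[V_{n_0}^p]\,M(s)^kt^{-s}/c_t.\tag{5.8}$$
On the other hand, (2.1) gives
$$g_n(u)\sim\mathbb E_{(0,-1)}[V_{n_0}^p]\,m_\epsilon(p)\,M(s)^kt^{-s}\big/\sqrt{4\pi k\Lambda''(p)}.$$
Dividing, we obtain
$$\frac{n+u}u\cdot\frac{\mathbb P_z(N_t=n)}{g_n(u)}\to h_z(p)\,C_\epsilon(p),\tag{5.9}$$
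where
$$C_\epsilon(p)=\frac{2(1+\Lambda'(p))}{m_\epsilon(p)}\int\mathbb E\Big[\int_r^{r+B_\epsilon}v^{p-1}dv\Big]\,\nu_{p,\epsilon}(dr).\tag{5.10}$$

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* By (4.5) and Section 5, the limit (5.9) holds along every sequence for which $t\to\infty$, the parity of $n$ is fixed, and $(\Lambda')^{-1}(u/n)\to p\in[p_c,\theta]$. Every such $p$ arises from some sequence, so a diagonal argument shows that $C_\pm$ are continuous.

By compactness, every sequence of pairs $(t,n)$ with $t\to\infty$ has a subsequence of this kind. This proves the uniformity in (1.2). The last assertion is Proposition 4(a). $\square$

*Proof of Corollary 2.* (a) For a heavy sign, $e^{\theta x}f_\epsilon(x)$ tends to $a$ at $+\infty$ and decays exponentially at $-\infty$. For a sign that is not heavy, it decays exponentially at both ends and has integral $m_*$. There are $d$ heavy indices up to $n$, so
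$$g_n(u)\sim a^dm_*^{n-d}\,t^{-\theta}u^{d-1}/(d-1)!.$$
Now sum $\mathbb P_z(T_n>t)=\sum_{j\le n}\mathbb P_z(N_t=j)$. This gives the claim with $K_\epsilon=C_\epsilon(\theta)$ if $\epsilon$ is heavy, and $K_\epsilon=C_\epsilon(\theta)+C_{-\epsilon}(\theta)/m_*$ otherwise.

(b) The variables $|\log A_n|$ and $|\log B_n|$, $n\ge2$, have uniformly exponential tails. So does $\max_{1\le j\le n}S_j-S_n$, because $\mathbb E e^{p_c(S_n-S_j)}\le Ce^{(n-j)\Lambda(p_c)}$ and $\Lambda(p_c)<0$. Since $T_n=\sum_{j\le n}V_{j-1}B_j$, the Borel–Cantelli lemma gives $\log T_n=S_n+O(\log n)$ a.s.

The Komlós–Major–Tusnády theorem [KMT], applied to the blocks, provides a Brownian motion $\mathcal B'$ with
$$\log T_n=\kappa n+\sqrt{\Lambda''(0)}\,\mathcal B'_n+O(\log n).$$
Use this at $n=N_t-1$ and $n=N_t$. First we get $N_t-u/\kappa=O(\sqrt{u\log u})$. Then the usual bound on Brownian increments gives $\mathcal B'_{N_t}-\mathcal B'_{u/\kappa}=O(u^{1/4}\log u)$. This proves the strong approximation.

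Theorem 1 and (2.1) give the local formula with some constants $c_\epsilon$ in place of $2\rho_\epsilon$. Sum over $n$ of one parity, using the tightness just proved. This gives $c_\epsilon/2=\lim\mathbb P_z(\epsilon X_t>0)$. The limit is $\rho_\epsilon$, because from the origin $X_1$ is distributed as a positive multiple of $L_1$.

(c) Theorem 1 and (2.1) give $\mathbb P_z(N_t=n)\le C_se^{n\Lambda(s)-su}$ for each $s\in[p_c,\theta)$, all $n$, and large $t$. This yields the upper bound on compact sets. The choice $s=p_c$ yields exponential tightness.

If $n/u\to x>0$, the same two results at the saddle point give $\mathbb P_z(N_t=n)=t^{-I(x)+o(1)}$. Since $I$ is continuous on $[0,\infty)$, the lower bound follows.

(d) We have $w_c=e^{-\Lambda(p_c)}$. For $w\le w_c$, write $t^pw^ng_n(u)=\lambda_{\epsilon_n}g_n^p(u)$, where $\lambda_+=1$ and $\lambda_-=wm_-(p)$. The term $n=1$ is negligible. With $p_n=(\Lambda')^{-1}(u/n)$, Theorem 1 therefore gives
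$$t^p\,\mathbb E_zw^{N_t}=o(1)+(1+o(1))\sum_{n\ge2}\lambda_{\epsilon_n}h_z(p_n)C_{\epsilon_n}(p_n)\frac u{n+u}\,g_n^p(u).$$
A further tilt by $\pm cn^{-1/2}$ in (2.1) gives $g_n^p(u)\le Cn^{-1/2}e^{-c|u-n\Lambda'(p)|/\sqrt n}$. So the sum concentrates on $n=u/\Lambda'(p)+O(\sqrt u)$ if $p>p_c$, and on $n\asymp u^2$ if $p=p_c$.

In both ranges $p_n\to p$, and (2.1) turns the sum into a Riemann sum. Its limit is a positive multiple of $\int e^{-cv^2}dv$ in the first case, and of $\int_0^\infty v^{-3/2}e^{-c/v}dv$ in the second.

Finally, for fixed large $t$, (1.2) and (2.1) give $\mathbb P_z(N_t=n)\asymp w_c^{-n}n^{-3/2}$ as $n\to\infty$. This settles the case $w>w_c$. $\square$

## 7. Proof of Theorem 3

We use standard facts on domains of attraction, stated here for $Y_0=0$. The function $b$ is regularly varying of index $1/\alpha$, and we may take it to be an increasing bijection of $[0,\infty)$. The process $Y_{m\,\cdot}/b(m)$ converges to $L$ in the Skorokhod topology. For $0<\beta<\alpha$,
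$$\sup_{m\ge1}\;\mathbb E\sup_{r\le m}|Y_r/b(m)|^\beta<\infty.\tag{7.1}$$
By Potter's bounds, $b(m/K)\le CK^{-1/4}b(m)$ for $1\le K\le m$. In this section, $\mathbb P_z$ is the law of $(X,Y)$.

**Step 1: the upper bound in (ii).** Put $z_m=(X_m/(mb(m)),\,Y_m/b(m))$. Fix $K=e^s>1$. With $W$, $q$ and $Q_s$ as in Section 3, define, for $w\in\overline{\mathcal P}$,
$$Q^{(m)}W(w)=\mathbb E\big[W(z_{Km});\,X<0\text{ on }(m,Km]\ \big|\ z_m=w\big].$$
If $m\to\infty$ and $w\to w_0$, then $Q^{(m)}W(w)\to Q_sW(w_0)$. This follows from the functional limit theorem, the continuity in Step 2 of Section 3, and the uniform integrability given by (7.1). The convergence is therefore locally uniform.

The computation (3.1) also gives $Q^{(m)}W\le2K^{-q}W$ outside a compact set, for all large $m$. Take $C_0\ge1$ in (3.2). Then $Q^{(m)}W\le2C_0K^{-\theta_-}W$ everywhere, once $m$ is large.

Iterate along $m,Km,K^2m,\dots$, choosing $K$ with $2C_0\le K^\eta$. For each $\eta>0$ we obtain
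$$\mathbb P_z(X<0\text{ on }[m,Rm])\le C_\eta\,R^{-\theta_-+\eta}\,\mathbb E_zW(z_m)\qquad(R\ge1,\ m\ge m_\eta).\tag{7.2}$$
This proves the upper bound. Applied to $Y$ and $-Y$, it also shows that $X$ a.s. has arbitrarily large zeros.

**Step 2: the lower bound in (ii).** The suprema of $X$ and $Y$ over compact intervals are a.s. limits of nondecreasing functions of finitely many independent increments of $Y$. They are therefore associated [EPW], and
$$\mathbb P(X<0\text{ on }[0,K^jm])\ge\mathbb P(X<0\text{ on }[0,m])\prod_{i=0}^{j-1}\mathbb P(X<0\text{ on }[K^im,K^{i+1}m]).$$

The first factor is positive. Indeed, $\mathbb P(Y_h\le0)>0$ for every $h>0$, because $\rho<1$. By association, $\mathbb P(Y_h\le0,\ \sup_{[0,h]}Y<|X_0|/m)>0$ for small $h$. Repeating this event on successive intervals keeps $X$ negative on $[0,m]$.

For the stable process started at the origin, the probability that $X<0$ on $[1,K]$ is at least $cK^{-\theta_-}$, with $c$ independent of $K$. To see this, restrict to $\{X_1<-1,\,L_1<0\}$ and use monotonicity and (F1) at $(-1,0)$. By the functional limit theorem, each factor in the product is at least $(c/2)K^{-\theta_-}$ when $m$ is large. Letting $j\to\infty$ and then $K\to\infty$ completes the proof of (ii).

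**Step 3: late zeros have high speed.** We claim that, uniformly in $z\in\mathbb R^2$ and $1\le v\le m$,
$$\mathbb P_z\big(\exists\,t\ge m:\ X_t=0,\ |Y_t|\le b(v)\big)\le C(v/m)^{1/20}.\tag{7.3}$$

Write $|\mathbb Ee^{i\lambda Y_1}|=e^{-\psi(\lambda)}$. Since $m\,\psi(1/b(m))$ has a positive limit, $\psi$ is regularly varying at $0$ with index $\alpha$. Potter's bounds give
$$\big|\mathbb E_ze^{i\lambda X_m/(mb(m))}\big|=\exp\Big(-m\int_0^1\psi(\lambda r/b(m))\,dr\Big)\le e^{-c|\lambda|^{\alpha/2}}\qquad(2\le|\lambda|\le c\,b(m)).$$
Esseen's concentration inequality [Pe, Ch. III] then gives
$$\mathbb P_z(|X_m|\le w)\le C\,\frac{w+m}{m\,b(m)}\qquad(w>0,\ m\ge1).$$

Let $\tau$ be the first time $t$ as in (7.3). By (7.1), with conditional probability at least $1/2$ we have $|X|\le Cvb(v)$ throughout $[\tau,\tau+v]$. Hence
$$\frac v2\,\mathbb P_z(\tau\le2m)\le\int_m^{3m}\mathbb P_z\big(|X_r|\le Cvb(v)\big)\,dr\le C\,\frac{vb(v)+m}{b(m)}.$$
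With $K=m/v$, this gives $\mathbb P_z(\tau\le2m)\le C(K^{-1/4}+Km^{-1/4})$. The probability increases with $v$, so we may replace $K$ by $K^{1/5}$ on the right. As $K\le m$, the result is at most $CK^{-1/20}$. Summing over the intervals $[2^jm,2^{j+1}m]$ proves (7.3).

Letting $m\to\infty$ with $v$ fixed, we see that a.s. $|Y_t|\to\infty$ along the zeros of $X$.

**Step 4: one half-turn at high speed.** Start from $(0,\pm b(m))$ with $m\ge m_0$, where $m_0$ is large. Let $T$ be the next zero of $X$, and put $V=b^{-1}(|Y_T|)$. There is $c>0$ such that, uniformly in $m$,
$$\begin{aligned}\mathbb P(T>Km)+\mathbb P(V>Km)&\le CK^{-c}&&(K\ge1),\\ \mathbb P(T<m/K)+\mathbb P(V\le m/K)&\le CK^{-c}&&(1\le K\le m).\end{aligned}\tag{7.4}$$
The four bounds are obtained as follows.

* The upper tail of $T$ is (7.2), applied to $Y$ or $-Y$.
* The lower tail of $T$ follows from (7.1), because $Y$ must move by at least $b(m)$ by time $T$.
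* For the upper tail of $V$, discard $\{T>m\sqrt K\}$ and apply (7.1).
* For the lower tail of $V$, discard $\{T<m/\sqrt K\}$ and apply (7.3).

The limiting process crosses zero at $T_1$ with a velocity that is nonzero and continuous there. Hence $V/m$ converges in law to $A_\pm$. By (7.4), $\log((V\vee1)/m)$ has uniformly bounded second moment. Its mean therefore tends to $\mathbb E\log A_\pm$ as $m\to\infty$.

**Step 5: proof of (i).** Let $\tau_1<\tau_2<\cdots$ be the zeros of $X$ at which $|Y|\ge b(m_0)$. They do not accumulate, since $Y$ oscillates by at least $b(m_0)$ between any two of them. By Steps 1 and 3, there are infinitely many, they include all sufficiently late zeros, and $v_n:=b^{-1}(|Y_{\tau_n}|)\to\infty$.

Let $\tau_n'\le\tau_{n+1}$ be the first zero after $\tau_n$. It is predictable, so $Y$ is a.s. continuous there. For large $n$ we thus have $\tau_n'=\tau_{n+1}$, and the signs of $Y_{\tau_n}$ alternate. Put
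$$\xi_n=\log\frac{b^{-1}(|Y_{\tau_n'}|)\vee1}{v_n}.$$
This variable is $\mathcal F_{\tau_{n+1}}$-measurable. By Step 4, its conditional second moment given $\mathcal F_{\tau_n}$ is bounded, and its conditional mean is $\mathbb E\log A_\pm+o(1)$ according to the sign of $Y_{\tau_n}$. The martingale strong law gives
$$\frac{\log v_n}n\to\tfrac12\big(\mathbb E\log A_-+\mathbb E\log A_+\big)=\kappa\qquad\text{a.s.}$$

By (7.4) and the conditional Borel–Cantelli lemma, $\log(\tau_n'-\tau_n)=\log v_n+O(\log n)$. Hence $n^{-1}\log\tau_n\to\kappa$ a.s. For large $n$, the angle changes by exactly $-\pi$ between $\tau_n$ and $\tau_{n+1}$, and by at most $\pi$ in between. This proves (i). $\square$
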